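\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\Dp}{\mathcal{D}'}
\newcommand{\Ep}{\mathcal{E}'}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[Weakly hyperbolic equations with H\"older roots]
{A short proof of well-posedness for weakly hyperbolic equations
with H\"older characteristic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Garetto and Ruzhansky on the
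well-posedness, in Gevrey classes and in Beurling ultradistributions, of
weakly hyperbolic equations with time-dependent coefficients. Lagrange
interpolation turns the equation into an explicit first order system whose
coefficients can be estimated directly. A single argument covers all cases.
It needs no comparability of the gaps between the roots, and it enlarges the
range of Gevrey orders when some of the roots are simple.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{aligned}
L(t,D_t,D_x)u&=f(t,x), &&(t,x)\in[0,T]\times\Rn,\\
D_t^{k-1}u(0,x)&=g_k(x), &&k=1,\dots,m,
\end{aligned}
\right.
\end{equation}
where $D=-\irm\partial$ and $L(t,\tau,\xi)$ is a polynomial in $(\tau,\xi)$
whose coefficients are continuous functions of $t$. We write
\[
L=P+Q,\qquad P(t,\tau,\xi)=\prod_{k=1}^m\bigl(\tau-\tau_k(t,\xi)\bigr).
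\]
Here the principal part $P$ is homogeneous of degree $m$, the roots $\tau_k$
are real for $\xi\in\Rn$, and $Q$ has degree at most $l$, with
$0\le l\le m-1$. Given $0<\alpha,\beta\le1$, and reading $C^1$ as Lipschitz
when it refers to the roots $\tau_k$, we distinguish three situations.

\medskip
\noindent\fbox{\bf Case 1} All the roots are of class $C^\alpha$ in $t$.

\medskip
\noindent\fbox{\bf Case 2} For some $1\le r\le m-1$, the roots
$\tau_1,\dots,\tau_r$ are of class $C^\alpha$ in $t$, while
$\tau_{r+1},\dots,\tau_m$ are simple roots of $P$, of class $C^\beta$ in $t$.

\medskip
\noindent\fbox{\bf Case 3} All the roots are simple and of class $C^\beta$
in $t$.

\medskip
For second order equations, the link between the regularity in time and the
admissible Gevrey order was found by Colombini, De Giorgi and Spagnolo
\cite{CDS} and by Colombini, Jannelli and Spagnolo \cite{CJS}. Colombini and
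Kinoshita \cite{CK} treated equations of order $m$ with H\"older roots in one
space dimension. Garetto and Ruzhansky \cite{GR} passed to all dimensions and
improved the indices. They proved well-posedness in $G^s$ for
\begin{equation}\label{GRrange}
1\le s<1+\min\Bigl\{\alpha,\frac{m-l}{l}\Bigr\}
\quad\text{and}\quad
1\le s<1+\min\Bigl\{\alpha,\frac{\beta}{r-\beta}\Bigr\}
\end{equation}
in Case 1 and in Case 2 (with $r\ge2$), respectively. They assume in addition
that the roots which may collide, once ordered, have comparable gaps:
\begin{equation}\label{comp}
|\tau_i-\tau_j|\le c\,|\tau_k-\tau_{k-1}|,\qquad 1\le i,j\le r,\quad 2\le k\le r,
\end{equation}
with $r=m$ in Case 1. Their proof conjugates the companion system by the
Vandermonde matrix $H$ of regularised roots. It then computes and estimates
$\partial_t\det H/\det H$ and the entries of three conjugated matrices,
separately in each case and partly by reference to \cite{CK}. The later paper
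\cite{GR2} on systems relies on the same estimates and on \eqref{comp}.

We avoid these computations. If $\lambda_1,\dots,\lambda_m$ are the
regularised roots, we take as unknowns
\[
w_k=p_k(t,D_t)\widehat u,\qquad p_k(t,\tau)=\prod_{j\ne k}(\tau-\lambda_j(t)).
\]
Three polynomial identities give the system satisfied by $w$, and its
coefficients are of three kinds, each bounded in one line. Up to a common
weight, the unknowns of \cite{GR} are the quotients $w_k/p_k(\lambda_k)$. The
denominators are the source of the difficulty: their ratios enter the
off-diagonal terms, and this is what calls for \eqref{comp} and causes the
loss in Case 2. Without them both problems disappear.

The tools are not new. The regularisation of the roots, and their separation
by multiples of a parameter, come from \cite{CDS,CK,GR}. The energy
$\sum_k|w_k|^2$ is the classical B\'ezout form, used for multiple
characteristics by Peyser \cite{P} and Jannelli \cite{J}; see also the
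quasi-symmetriser of D'Ancona and Spagnolo \cite{DS}, and see Spagnolo and
Taglialatela \cite{ST} for the expansion of lower order terms in the $p_k$.
Closest to our argument is Nishitani \cite[Proposition 3.1]{N}. He shows that
the B\'ezout form of a strictly hyperbolic approximation of a fixed polynomial
is a quasi-symmetriser, using the same quotient as in \eqref{second} below.
The algebraic part of our system is a companion matrix of the type ``diagonal
plus rank one'', familiar in numerical analysis \cite{C}. For a related
treatment of higher order equations, aimed at rapidly oscillating roots, see
D'Ancona and Kinoshita \cite{DK}. Our contribution is to apply this energy to
time-dependent approximate roots, each averaged on the time scale set by its
distance from the others.

The proof of the energy estimate occupies Sections \ref{S3} and \ref{S4}.
Section \ref{S5} contains the routine passage to the Cauchy problem. We
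include it so that neither finite propagation speed nor analytic
well-posedness has to be quoted. Throughout, $C$ and $c$ are positive constants
that do not depend on time or frequency, and $B_R=\{x\in\Rn:|x|\le R\}$.

\section{Main results}

We put $r=m$ in Case 1 and $r=0$ in Case 3, and we set $\alpha_k=\alpha$ for
$k\le r$ and $\alpha_k=\beta$ for $k>r$. As in \cite[(2.1), (2.4)]{GR}, the
hypotheses on the roots are uniform in $\xi$. Thus there are $M,c_0>0$ such
that, for all $t,t'\in[0,T]$ and $\xi\ne0$,
\begin{align}
|\tau_k(t,\xi)-\tau_k(t',\xi)|&\le M|\xi|\,|t-t'|^{\alpha_k},
&&1\le k\le m,\label{holder}\\
|\tau_k(t,\xi)-\tau_j(t,\xi)|&\ge c_0|\xi|,
&&k>r,\quad j\ne k.\label{simple}
\end{align}
Nothing else is assumed. In particular the roots need not be ordered, and
$\tau_1,\dots,\tau_r$ may cross in any way. With $a_+=\max\{a,0\}$ and
$a/0=+\infty$ for $a>0$, we define
\begin{equation}\label{sstar}
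s_*=
\begin{cases}
1+\min\Bigl\{\alpha,\dfrac{m-l}{l}\Bigr\}&\text{in Case 1},\\[3mm]
1+\min\Bigl\{\alpha,\dfrac{\beta}{1-\beta},\dfrac{m-l}{(r-m+l)_+}\Bigr\}
&\text{in Case 2},\\[3mm]
1+\dfrac{\beta}{1-\beta}&\text{in Case 3}.
\end{cases}
\end{equation}

\begin{defn}
For $s\ge1$, $a>0$, $K\subset\Rn$ compact and $g\in C^\infty(\Rn)$, let
\[
\|g\|_{s,a,K}=\sup_{\gamma\in\mathbb N_0^n}\ \sup_{x\in K}
\frac{|\partial^\gamma g(x)|}{a^{|\gamma|}(\gamma!)^s}.
\]
Then $g\in G^s(\Rn)$ if for each $K$ this is finite for some $a$, and
$g\in G^{(s)}(\Rn)$ if it is finite for all $K$ and all $a$.
\end{defn}

With the usual topology of $G^s$, a function $u$ lies in
$C([0,T];G^s(\Rn))$ when all the $\partial_x^\gamma u$ are continuous in
$(t,x)$ and, for each $K$, the norm $\|u(t)\|_{s,a,K}$ is bounded in $t$ for
some $a$.

\begin{thm}\label{THM:G}
Assume Case 1, 2 or 3, and let $1\le s<s_*$. For all
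$g_1,\dots,g_m\in G^s(\Rn)$ and $f\in C([0,T];G^s(\Rn))$, problem \eqref{CP}
has exactly one solution $u\in C^m([0,T];G^s(\Rn))$.
\end{thm}

\begin{rem}
Theorem \ref{THM:G} contains Theorems 3 and 6 and Remark 8 of \cite{GR}. In
Cases 1 and 3 the ranges of $s$ are the same. In Case 2, with $r\ge2$, we have
\[
\frac{\beta}{1-\beta}>\frac{\beta}{r-\beta},\qquad
\frac{m-l}{(r-m+l)_+}\ge\frac1{r-1}\ge\frac{\beta}{r-\beta}.
\]
Hence our range includes the one in \eqref{GRrange}, and it is strictly larger
whenever $\beta<1$ and $\alpha>\beta/(r-\beta)$.
\end{rem}

\noindent{\bf Example 1.} Let $P=\prod_k(\tau-b_k(t)\cdot\xi)$ with arbitrary
$b_k\in C^\alpha([0,T];\Rn)$. This is in Case 1. Condition \eqref{comp} fails
already for $P=\tau(\tau-t\xi)(\tau-t^2\xi)$, $n=1$.

\medskip
\noindent{\bf Example 2.} Let $P=(\tau^2-a(t)|\xi|^2)(\tau^2-b(t)|\xi|^2)$,
where $0\le a<b$, $\sqrt a\in C^\alpha$ and $b\in C^\beta$. This is in Case 2
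with $r=2$. For any lower order terms we obtain
$s_*=1+\min\{\alpha,\beta/(1-\beta)\}$, to be compared with
$1+\min\{\alpha,\beta/(2-\beta)\}$ in \cite[Example 2]{GR}.

\medskip
We turn to ultradistributions. For $s>1$ let $G_0^{(s)}(\Rn)$ consist of the
compactly supported elements of $G^{(s)}(\Rn)$. The duals of these two spaces
are $\Dp_{(s)}(\Rn)$ and $\Ep_{(s)}(\Rn)$, respectively.

\begin{thm}\label{THM:U}
Assume Case 1, 2 or 3, and let $s$ be finite with $1<s\le s_*$. For all
$g_1,\dots,g_m\in\Dp_{(s)}(\Rn)$ and $f\in C([0,T];\Dp_{(s)}(\Rn))$, problem
\eqref{CP} has exactly one solution $u\in C^m([0,T];\Dp_{(s)}(\Rn))$.
\end{thm}

This contains Theorems 14 and 15 and Remark 16 of \cite{GR}, where the $g_k$
have compact support. (Those statements also list $s=1$, but $\Dp_{(s)}$ is
defined there, as here, only for $s>1$.)

We shall use the elementary calculus of ultradistributions \cite{K}. The space
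$G_0^{(s)}$ contains cut-off functions and mollifiers. Weakly $C^1$ families in
$\Dp_{(s)}$ or $\Ep_{(s)}$ are strongly $C^1$. The convolution
$\Ep_{(s)}\times\Dp_{(s)}\to\Dp_{(s)}$ commutes with $\partial_x$ and is
hypocontinuous, so it obeys the product rule along $C^1$ families. We also
need two classical facts about the Fourier transform.

\begin{prop}\label{classical}
\leavevmode
\begin{itemize}
\item[(i)] Given $s>1$, a compact set $K$ and $\delta>0$, there are $a,C>0$
such that
$|\widehat\varphi(\xi)|\le C\|\varphi\|_{s,a,K}\,\esp^{-\delta|\xi|^{1/s}}$
for all $\varphi\in G_0^{(s)}(\Rn)$ supported in $K$.
\item[(ii)] If $F$ is entire on $\C^n$, bounded on $\Rn$, and
$|F(\zeta)|\le C\esp^{R|\zeta|}$, then $F$ is the Fourier transform of a
distribution supported in $B_R$.
\end{itemize}
\end{prop}

Part (i) is integration by parts; see \cite{K}. For (ii), the
Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{B}, applied to
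$z\mapsto F(\xi+z\eta)$, gives
$|F(\xi+\irm\eta)|\le\esp^{R|\eta|}\sup_{\Rn}|F|$. This is the hypothesis of
the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{H}.

\section{Reduction to a first order system and approximate roots}\label{S3}

In this section $\xi\in\Rn$ is fixed, with $|\xi|\ge1$, and is omitted from
the notation. A polynomial $q=\sum_jq_j(t)\tau^j$ acts on a function $v(t)$ by
$q[v]=\sum_jq_j(t)D_t^jv$. We write $q(\lambda)$ for its value at
$\tau=\lambda$.

\begin{prop}\label{reduction}
Let $\lambda_1,\dots,\lambda_m:[0,T]\to\C$ be continuously differentiable and
pairwise distinct at every $t$. Put $p_k=\prod_{j\ne k}(\tau-\lambda_j)$. If
$v\in C^m[0,T]$ and $L[v]=0$, then the functions $w_k=p_k[v]$ satisfy
\begin{equation}\label{system}
D_tw_k=\lambda_kw_k
+\sum_{j\ne k}\frac{D_t\lambda_j}{\lambda_j-\lambda_k}\,(w_k-w_j)
-\sum_{j=1}^m\frac{L(\lambda_j)}{p_j(\lambda_j)}\,w_j .
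\end{equation}
\end{prop}

\begin{proof}
Let $p=\prod_j(\tau-\lambda_j)$. Then
\[
\tau p_k=\lambda_kp_k+p,\qquad
D_tp_k=\sum_{j\ne k}D_t\lambda_j\,\frac{p_k-p_j}{\lambda_j-\lambda_k},\qquad
p=L-\sum_{j=1}^m\frac{L(\lambda_j)}{p_j(\lambda_j)}\,p_j .
\]
The first identity is clear. The second is the product rule, since
$p_j-p_k=(\lambda_j-\lambda_k)\prod_{i\ne j,k}(\tau-\lambda_i)$. The third is
Lagrange's interpolation formula for $L-p$, which has degree less than $m$ in
$\tau$. Insert them in $D_tw_k=(\tau p_k)[v]+(D_tp_k)[v]$.
\end{proof}

We now choose the $\lambda_k$. Fix a finite $\theta$ with $1<\theta\le s_*$,
and set
\[
h=|\xi|^{1/\theta},\qquad
d_k=\begin{cases}h,&k\le r,\\ |\xi|,&k>r.\end{cases}
\]
Thus $1\le h\le d_k\le|\xi|$. By \eqref{sstar}, we have
$1/\theta\ge\max\{1/(1+\alpha),(l-m+r)/r\}$ if $r\ge1$, and
$1/\theta\ge1-\beta$ if $r<m$. In other words,
\begin{equation}\label{balance}
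|\xi|\,d_k^{-\alpha_k}\le h\quad\text{for all }k,\qquad\qquad
|\xi|^{l-m+r}\le h^r\quad\text{if }r\ge1.
\end{equation}
Extend $\tau_k$ by $\tau_k(t)=\tau_k(T)$ for $t>T$, which preserves
\eqref{holder}, and define
\begin{equation}\label{lambda}
\lambda_k(t)=d_k\int_t^{t+1/d_k}\tau_k(t')\,dt'+\irm kh .
\end{equation}
The shift is imaginary so that the roots do not have to be ordered.

\begin{prop}\label{roots}
For $t\in[0,T]$ and $j\ne k$ we have
\begin{itemize}
\item[(i)] $|\lambda_k-\tau_k|\le Ch$ and $|\lambda_k|\le C|\xi|$;
\item[(ii)] $|\lambda_k'|\le Chd_k$;
\item[(iii)] $|\lambda_j-\lambda_k|\ge c\max\{d_j,d_k\}\ge ch$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{holder} and \eqref{balance}, $|\tau_k(t')-\tau_k(t)|\le Mh$ for
$t\le t'\le t+1/d_k$. Together with $|\tau_k|\le C|\xi|$, which holds by
homogeneity, this gives (i). It also gives (ii), because
$\lambda_k'(t)=d_k(\tau_k(t+1/d_k)-\tau_k(t))$. Comparing imaginary parts, we
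get $|\lambda_j-\lambda_k|\ge h$, which is (iii) for $j,k\le r$. If $j>r$ or
$k>r$, then \eqref{simple} and (i) yield
\[
c_0|\xi|\le|\tau_j-\tau_k|\le|\lambda_j-\lambda_k|+Ch\le C|\lambda_j-\lambda_k|.
\qedhere
\]
\end{proof}

\section{The energy estimate in Cases 1, 2 and 3}\label{S4}

We keep the notation of Section \ref{S3} and use \eqref{system} with the roots
\eqref{lambda}. The real part of $\lambda_k$ does not contribute to
$\partial_t|w_k|^2$, and $|\operatorname{Im}\lambda_k|\le mh$. Since $L=P+Q$,
the remaining coefficients are made of the three terms
\[
\frac{\lambda_j'}{\lambda_j-\lambda_k},\qquad
\frac{P(\lambda_j)}{p_j(\lambda_j)},\qquad
\frac{Q(\lambda_j)}{p_j(\lambda_j)}.
\]
We check that each of them is at most $Ch$ in modulus.

\subsection{Estimate of the first term}
By Proposition \ref{roots}(ii) and (iii),
\[
\frac{|\lambda_j'|}{|\lambda_j-\lambda_k|}\le\frac{Chd_j}{c\,d_j}\le Ch .
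\]

\subsection{Estimate of the second term}
By Proposition \ref{roots}(i) and (iii),
\begin{equation}\label{second}
\Bigl|\frac{P(\lambda_j)}{p_j(\lambda_j)}\Bigr|
=|\lambda_j-\tau_j|\prod_{k\ne j}
\Bigl|1+\frac{\lambda_k-\tau_k}{\lambda_j-\lambda_k}\Bigr|\le Ch .
\end{equation}

\subsection{Estimate of the third term}
We have $|Q(\lambda_j)|\le C|\xi|^l$. By Proposition \ref{roots}(iii),
$|p_j(\lambda_j)|\ge c|\xi|^{m-1}$ for $j>r$, and
$|p_j(\lambda_j)|\ge ch^{r-1}|\xi|^{m-r}$ for $j\le r$. So the third term is
bounded by a constant for $j>r$, while for $j\le r$, by \eqref{balance},
\[
\Bigl|\frac{Q(\lambda_j)}{p_j(\lambda_j)}\Bigr|
\le C|\xi|^{l-m+r}h^{1-r}\le Ch .
\]

\subsection{Conclusion of the estimate}
It follows that $w=(w_1,\dots,w_m)$ satisfies
$\bigl|\partial_t|w|^2\bigr|\le Ch|w|^2$, and so
$|w(t)|\le\esp^{Ch|t-t'|}|w(t')|$. Let $V=(v,D_tv,\dots,D_t^{m-1}v)$. The
definition of $w$ gives $|w|\le C|\xi|^{m-1}|V|$. Conversely, Lagrange's formula
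gives $D_t^jv=\sum_k\lambda_k^jw_k/p_k(\lambda_k)$ for $j<m$, whence
$|V|\le C|\xi|^{m-1}|w|$. We have proved the following.

\begin{prop}\label{key}
Let $\theta$ be finite, $1<\theta\le s_*$. For $|\xi|\ge1$, every solution of
$L(t,D_t,\xi)v=0$ satisfies
\[
|V(t)|\le C|\xi|^{2m-2}\,\esp^{C|t-t'|\,|\xi|^{1/\theta}}\,|V(t')|,
\qquad t,t'\in[0,T].
\]
\end{prop}

\section{Proof of Theorem \ref{THM:G} and Theorem \ref{THM:U}}\label{S5}

Put $\bu=(u,D_tu,\dots,D_t^{m-1}u)$, $\bff=(0,\dots,0,f)$ and
$\bg=(g_1,\dots,g_m)$. Then \eqref{CP} reads
\begin{equation}\label{CPsys}
D_t\bu=A(t,D_x)\bu+\bff,\qquad \bu(0)=\bg,
\end{equation}
where $A(t,\xi)$, the companion matrix of $L$, is polynomial in $\xi$. We fix
$\theta$ as in Proposition \ref{key}.

\subsection{The fundamental solution}
For $\zeta\in\C^n$ let $U(t,t',\zeta)$ be the fundamental matrix of
$D_tV=A(t,\zeta)V$. It is entire in $\zeta$ and continuously differentiable in
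$(t,t')$, and
\begin{equation}\label{U}
D_tU=A(t,\zeta)U,\qquad D_{t'}U=-UA(t',\zeta),\qquad U(t,t,\zeta)=I .
\end{equation}
There are constants $C$ and $R$ such that
\begin{equation}\label{bounds}
\|U(t,t',\zeta)\|\le C\esp^{R|\zeta|}\quad(\zeta\in\C^n),\qquad
\|U(t,t',\xi)\|\le C\esp^{C|\xi|^{1/\theta}}\quad(\xi\in\Rn).
\end{equation}
The first bound is Gronwall's inequality for the vector
$((1+|\zeta|)^{-j}D_t^jv)_{j<m}$, which solves a system with matrix of norm at
most $C(1+|\zeta|)$. The second follows from the first if $|\xi|\le1$, and
from Proposition \ref{key} otherwise.

By \eqref{U}, \eqref{bounds} and Proposition \ref{classical}(i), the formula
\begin{equation}\label{E}
\langle E(t,t'),\varphi\rangle
=(2\pi)^{-n}\int_{\Rn}U(t,t',\xi)\,\widehat\varphi(-\xi)\,d\xi,
\qquad\varphi\in G_0^{(\theta)}(\Rn),
\end{equation}
defines a $C^1$ family of matrices with entries in $\Dp_{(\theta)}(\Rn)$.
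Suppose that $\varphi$ is supported in $B_\varepsilon$. The Fourier transform
$U\widehat\varphi$ of $E*\varphi$ is entire, bounded on $\Rn$, and at most
$C_\varphi\esp^{(R+\varepsilon)|\zeta|}$ in norm. By Proposition
\ref{classical}(ii), $E*\varphi$ is supported in $B_{R+\varepsilon}$. Letting
$\varphi$ run through a sequence of mollifiers, we find that $E(t,t')$ is
supported in $B_R$. Thus $E$ is a $C^1$ family in $\Ep_{(\theta)}(\Rn)$.

\subsection{Conclusion of the proof of Theorem \ref{THM:U}}
Take $\theta=s$. By the first and third identities in \eqref{U},
\begin{equation}\label{duhamel}
\bu(t)=E(t,0)*\bg+\irm\int_0^tE(t,t')*\bff(t')\,dt'
\end{equation}
is a solution of \eqref{CPsys} in $C^1([0,T];\Dp_{(\theta)})$. Conversely, if
$\bu$ is any such solution, the second identity in \eqref{U} gives
$\partial_{t'}\bigl(E(t,t')*\bu(t')\bigr)=\irm E(t,t')*\bff(t')$. Integration
over $[0,t]$ yields \eqref{duhamel}, so the solution is unique. \qed

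\subsection{Conclusion of the proof of Theorem \ref{THM:G}}
Choose a finite $\theta$ with $s<\theta\le s_*$. Then
$G^s\subset G^{(\theta)}\subset\Dp_{(\theta)}$. By Theorem \ref{THM:U}, it only
remains to prove the regularity of \eqref{duhamel}.

Let $\chi\in G_0^{(\theta)}$ be supported in $B_{R+1}$ and equal to $1$ near
$B_R$. For $g\in G^{(\theta)}$ we have
\[
\partial^\mu(E*g)(x)=\langle E,\ \chi(\cdot)\,\partial^\mu g(x-\cdot)\rangle .
\]
Use \eqref{E}, \eqref{bounds}, Proposition \ref{classical}(i) and the Leibniz
rule. They give $a,C>0$, independent of $t,t',\mu$ and $g$, such that for every
compact set $K$
\[
\sup_K|\partial^\mu(E(t,t')*g)|\le C\|\partial^\mu g\|_{\theta,a,K'},
\qquad K'=K+B_{R+1}.
\]
If $\|g\|_{s,b,K'}<\infty$, then, since
$(\gamma+\mu)!\le2^{|\gamma|+|\mu|}\gamma!\,\mu!$,
\[
\|\partial^\mu g\|_{\theta,a,K'}\le
\|g\|_{s,b,K'}\,(2^sb)^{|\mu|}(\mu!)^s\,
\sup_\gamma\frac{(2^sb/a)^{|\gamma|}}{(\gamma!)^{\theta-s}} .
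\]
The supremum is finite because $s<\theta$. Hence
\[
\|E(t,t')*g\|_{s,2^sb,K}\le C_b\|g\|_{s,b,K'}
\]
uniformly in $t$ and $t'$. Note that $s=1$ is allowed here.

Apply this to the components of $\bg$ and $\bff(t')$ in \eqref{duhamel}. We
find that $\bu(t)$ satisfies the $G^s$ estimates uniformly in $t$. All the
$\partial_x^\mu\bu$ are continuous in $(t,x)$, by dominated convergence in
\eqref{E}. So $\bu\in C([0,T];G^s)$, and \eqref{CPsys} shows that
$D_t\bu\in C([0,T];G^s)$ as well. This means that $u\in C^m([0,T];G^s(\Rn))$.
\qed

\begin{rem}
Proposition \ref{key} also gives local well-posedness at the critical order
$s=s_*<\infty$, as in \cite[Remark 10]{GR}. For compactly supported data in
$G^{s_*}$, the transforms $\widehat\bg$ and $\widehat\bff$ are
$O(\esp^{-\delta|\xi|^{1/s_*}})$ for some $\delta>0$. By \eqref{duhamel} and
Proposition \ref{key} with $\theta=s_*$, the transform $\widehat\bu(t)$ has
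decay of the same type, with a smaller $\delta$, as long as $t<\delta/C$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B}
R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{C}
C.~Carstensen, Linear construction of companion matrices,
\emph{Linear Algebra Appl.} 149 (1991), 191--214.

\bibitem{CDS}
F.~Colombini, E.~De Giorgi and S.~Spagnolo, Sur les \'equations hyperboliques
avec des coefficients qui ne d\'ependent que du temps,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 6 (1979), 511--559.

\bibitem{CJS}
F.~Colombini, E.~Jannelli and S.~Spagnolo, Well-posedness in the Gevrey classes
of the Cauchy problem for a non-strictly hyperbolic equation with coefficients
depending on time,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 10 (1983), 291--312.

\bibitem{CK}
F.~Colombini and T.~Kinoshita, On the Gevrey well posedness of the Cauchy
problem for weakly hyperbolic equations of higher order,
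\emph{J. Differential Equations} 186 (2002), 394--419.

\bibitem{DK}
P.~D'Ancona and T.~Kinoshita, On the wellposedness of the Cauchy problem for
weakly hyperbolic equations of higher order,
\emph{Math. Nachr.} 278 (2005), 1147--1162.

\bibitem{DS}
P.~D'Ancona and S.~Spagnolo, Quasi-symmetrization of hyperbolic systems and
propagation of the analytic regularity,
\emph{Boll. Unione Mat. Ital. Sez. B (8)} 1 (1998), 169--185.

\bibitem{GR}
C.~Garetto and M.~Ruzhansky, On the well-posedness of weakly hyperbolic
equations with time-dependent coefficients,
\emph{J. Differential Equations} 253 (2012), 1317--1340; arXiv:1107.2565.

\bibitem{GR2}
C.~Garetto and M.~Ruzhansky, On hyperbolic systems with time dependent H\"older
characteristics, arXiv:1509.01603.

\bibitem{H}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer, Berlin, 1983.

\bibitem{J}
E.~Jannelli, On the symmetrization of the principal symbol of hyperbolic
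equations, \emph{Comm. Partial Differential Equations} 14 (1989), 1617--1634.

\bibitem{K}
H.~Komatsu, Ultradistributions, I. Structure theorems and a characterization,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 20 (1973), 25--105.

\bibitem{N}
T.~Nishitani, Notes on symmetrization by B\'ezoutiant, arXiv:2004.03825.

\bibitem{P}
G.~Peyser, Energy inequalities for hyperbolic equations in several variables
with multiple characteristics and constant coefficients,
\emph{Trans. Amer. Math. Soc.} 108 (1963), 478--490.

\bibitem{ST}
S.~Spagnolo and G.~Taglialatela, The Cauchy problem for properly hyperbolic
equations in one space variable, arXiv:2110.03767.

\end{thebibliography}

\end{document}
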